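# Boundary behaviour of minimal Lagrangian diffeomorphisms between convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle and Warren solved the second boundary value problem for the special Lagrangian equation when both domains are smooth and uniformly convex. Chen, Shankar and Yuan left open the boundary behaviour for general convex domains. We show that any two bounded convex domains are related by a unique minimal Lagrangian diffeomorphism with convex potential. For smooth domains it is smooth up to the boundary if one domain is uniformly convex, if $n=2$, or if the phase lies outside $[\pi/2,(n-1)\pi/2]$. For every $n\ge3$ and every phase in the interior of this interval, we construct smooth strictly convex domains for which it is not Hölder continuous with any exponent.

## 1. Introduction

For a symmetric matrix $A$ put $F(A)=\sum_i\arctan\lambda_i(A)$. Let $\Omega,\Omega^*\subset\mathbb R^n$, $n\geq 2$, be bounded convex open sets. We seek $u\in C^\infty(\Omega)$ and a constant $\Theta$, the *phase*, such that
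$$F(D^2u)=\Theta,\qquad D^2u>0,\qquad Du(\Omega)=\Omega^*. \tag{P}$$
Then $Du:\Omega\to\Omega^*$ is a diffeomorphism whose graph is a minimal Lagrangian submanifold of $\mathbb C^n$. The Legendre transform $u^*$ solves (P) for $(\Omega^*,\Omega)$, with phase $n\pi/2-\Theta$. We call $u$ *regular* if $u\in C^\infty(\overline\Omega)$ and $D^2u>0$ on $\overline\Omega$.

### Previous results

Brendle and Warren [BW] proved that (P) has a unique regular solution, up to an additive constant, if both domains are smooth and uniformly convex. The parabolic proof [H] and the generalisation [WHB] keep this hypothesis.

For general convex domains, Chen, Shankar and Yuan [CSY, §1] showed that limits of Brendle–Warren solutions are smooth in the interior. They added: "The boundary behavior of the solutions remains unclear to us." They do not address uniqueness, or whether the limiting gradient is a diffeomorphism onto $\Omega^*$.

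For the Monge–Ampère equation $\det D^2u=\text{const}$ with the same boundary condition, uniform convexity is unnecessary:

- Caffarelli [C] proved $u\in C^{1,\gamma}(\overline\Omega)$, for some $\gamma>0$, on all bounded convex domains.
- Chen, Liu and Wang [CLW] proved $u\in C^{2,\gamma}(\overline\Omega)$ on convex $C^{1,1}$ domains.
- Collins and Tong [CT] extended the latter result to convex domains with Hölder continuous normal, and proved $C^{1,1-\varepsilon}$ regularity on all bounded convex domains.

We show that for the special Lagrangian equation all three statements fail in every dimension $n\ge 3$, and we locate the range of phases responsible.

### New results

**Theorem A.** *For any bounded convex open sets $\Omega,\Omega^*$, problem (P) has a solution, unique up to adding a constant to $u$. It is real analytic. If bounded convex open sets $\Omega_j,\Omega_j^*$ converge to $\Omega,\Omega^*$ in the Hausdorff distance, then $\Theta_j\to\Theta$ and $Du_j\to Du$ in $C^\infty_{\rm loc}(\Omega)$.*

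**Theorem B.** *Suppose that $\partial\Omega$ and $\partial\Omega^*$ are smooth and have, at every point, at least $k$ and $k^*$ positive principal curvatures respectively, where $0\le k,k^*\le n-1$. If*
$$\Theta<(k+1)\frac\pi2\qquad\text{or}\qquad\Theta>(n-1-k^*)\frac\pi2,$$
*then $u$ is regular.*

**Corollary.** *For smooth convex domains, $u$ is regular in each of the following cases:*

1. *one of the domains is uniformly convex, or more generally $k+k^*\ge n-1$;*
2. *$\Theta\notin[\pi/2,(n-1)\pi/2]$;*
3. *$n=2$.*

Cases 1 and 2 follow directly from Theorem B. For $n=2$ only $\Theta=\pi/2$ remains. The equation is then $\det D^2u=1$, and this case follows from [CLW] and Schauder theory.

**Theorem C.** *Let $n\ge3$ and $\pi/2<\Theta<(n-1)\pi/2$. There are bounded convex domains $\Omega,\Omega^*$ with $C^\infty$ boundaries through the origin, all of whose principal curvatures are positive away from the origin, with the following properties.*

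- *The solution of (P) has phase $\Theta$, and $Du$ extends to a homeomorphism $\overline\Omega\to\overline{\Omega^*}$ with $Du(0)=0$.*
- *The normals of $\partial\Omega$ and $\partial\Omega^*$ at the origin are orthogonal, so obliqueness fails.*
- *$u\notin C^{1,\gamma}(\overline\Omega)$ for every $\gamma>0$.*

Thus uniform convexity can always be dropped for one of the two domains in the Brendle–Warren theorem, and it can be dropped for both exactly when $n=2$. The interval in case 2 is sharp except possibly for its two endpoints when $n\ge3$. We do not decide those endpoints.

### Method

We use the main idea of Brendle's paper [B] on the hyperbolic plane. On a minimal Lagrangian graph, the pairing $\varphi$ of the gradients of the two boundary defining functions has bounded Laplacian, however steep the graph is. A convex defining function then serves as a barrier and gives a positive lower bound for $\varphi$ on the boundary.

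In [B] and [BW], uniform convexity enters this argument twice. It makes a boundary derivative of $\varphi$ strictly positive, and it makes the barrier strictly subharmonic. We remove the first use by means of a weight built from $x\cdot Du$. The same function gives uniqueness without any boundary regularity. (It appears in a different role in the monotonicity formula of [CT].) The hypothesis of Theorem B replaces the second use, and Theorem C shows that some such hypothesis is needed.

## 2. Preliminaries

Let $u$ be a smooth convex solution of $F(D^2u)=\Theta$. Write $y=Du(x)$, $A=D^2u$, $g=I+A^2$, and
$$\Delta f=g^{ij}f_{ij},\qquad|\nabla f|^2=g^{ij}f_if_j .$$
Here $\Delta$ is the Laplace–Beltrami operator of the graph of $Du$. Since $F$ is concave on $\{A\ge0\}$, differentiating the equation gives
$$\Delta y_i=0,\qquad\Delta u_{ee}\ge0\quad(e\in\mathbb R^n). \tag{1}$$

Diagonalise $A$ at a point, write $\lambda_i=\tan\theta_i$, and put $E_i=\cos\theta_i\,\partial_{x_i}+\sin\theta_i\,\partial_{y_i}$. For a function $f(x,y)$ restricted to the graph, (1) gives
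$$\Delta f=\sum_iD^2f(E_i,E_i),\qquad|\nabla f|^2=\sum_i(E_if)^2. \tag{2}$$
These quantities are bounded in terms of $\|f\|_{C^2}$ alone, and convex functions are subharmonic.

**Lemma 1.** *If $A\ge0$ and $|x|^2+|y|^2\le R^2$, then*
$$x\cdot y\le R\,|(I+A^2)^{-1/2}(Ax+y)|.$$
*In particular, $|\nabla(x\cdot y)|\ge x\cdot y/R$ on the graph.*

*Proof.* The vector on the right has components $t_i=x_i\sin\theta_i+y_i\cos\theta_i$. If $x_iy_i>0$, then $|t_i|\ge\min(|x_i|,|y_i|)$. So in all cases $x_iy_i\le|t_i|\max(|x_i|,|y_i|)$. Sum over $i$ and apply the Cauchy–Schwarz inequality. ∎

Besides the Brendle–Warren theorem, we use the following facts.

**Interior estimates** ([CWY]; [CSY, Theorem 1.1]). A convex solution on a ball is real analytic. Its Hessian at the centre is bounded in terms of $n$, the radius and the oscillation. By the Evans–Krylov theorem, locally bounded families of convex solutions are therefore precompact in $C^\infty_{\rm loc}$.

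**Constant rank** ([BG, Theorem 1.1]). For a smooth convex solution on a connected open set, $\ker D^2u(x)$ is a subspace independent of $x$. The theorem applies because $F(A^{-1})=n\pi/2-F(A)$ is convex on $\{A>0\}$.

**Regularised maximum.** Mollifying $\max(t_1,\dots,t_m)$ in each variable with an even kernel supported in $[-\varepsilon,\varepsilon]$ gives a smooth convex function between $\max$ and $\max+\varepsilon$. Its partial derivatives are nonnegative and sum to $1$. Any argument smaller than $\max-2\varepsilon$ can be omitted. Hence the Hessian of a regularised maximum of functions is at least a convex combination of their Hessians.

## 3. Proof of Theorem A

### Existence

Let $(u_j,\Theta_j)$ solve (P) on domains $\Omega_j,\Omega_j^*$ converging to $\Omega,\Omega^*$. Such sequences exist by [BW]. Extend $u_j$ and $u_j^*$ to $\mathbb R^n$ as the suprema of their tangent planes, and normalise $u_j(0)=0$. These functions are uniformly Lipschitz. Along a subsequence, $\Theta_j\to\Theta$, $u_j\to u$ and $u_j^*\to v$ locally uniformly, and
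$$u(x)=\max_{y\in\overline{\Omega^*}}\,(x\cdot y-v(y)),\qquad v(y)=\max_{x\in\overline\Omega}\,(x\cdot y-u(x)).$$

The convergence is smooth inside $\Omega$ and $\Omega^*$ respectively, where $F(D^2u)=\Theta$ and $F(D^2v)=n\pi/2-\Theta$. For $x\in\Omega$ and $y\in\Omega^*$, the maxima above are attained at $Du(x)\in\overline{\Omega^*}$ and $Dv(y)\in\overline\Omega$. We must rule out that these gradients collapse into the boundaries.

Put $N=\ker D^2u$ and $E=(\ker D^2v)^\perp$. The derivatives of $u$ along $N$ are constant. So $u|_\Omega$ extends, affinely along $N$, to a smooth convex solution $\tilde u$ on $\Omega+N$.

*Claim: $Dv(\Omega^*)\subset\Omega+N$.* Suppose $Dv(y_0)\notin\Omega+N$. Then there is a linear function $\ell$, vanishing on $N$, with $\ell<\ell(Dv(y_0))$ on $\Omega$. By (1) and the strong maximum principle, $\ell\circ Dv$ is constant.

Fix $x\in\Omega$. Choose $y_i\in\Omega^*$ with $y_i\to Du(x)$ and $Dv(y_i)\to\hat x$. Both $x$ and $\hat x$ minimise $x'\mapsto u(x')-x'\cdot Du(x)$ on $\overline\Omega$. So $u$ is affine on $[x,\hat x]$, and $\hat x-x\in N$. Hence $\ell(x)=\ell(\hat x)=\ell(Dv(y_0))$, a contradiction. This proves the claim.

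We can therefore differentiate the identity $v(y)=y\cdot Dv(y)-\tilde u(Dv(y))$ on $\Omega^*$. This gives $y-D\tilde u(Dv(y))\perp E$. Differentiating again shows that $D^2v|_E=A_E^{-1}$, where $A_E$ is the restriction to $E$ of the quadratic form $A=D^2\tilde u(Dv(y))$. The equation for $v$ now reads
$$\Theta=F(A_E)+(n-\dim E)\frac\pi2 .$$
If $E\ne\mathbb R^n$, eigenvalue interlacing shows that the right side is strictly greater than $F(A)=\Theta$. Thus $D^2v>0$, and by symmetry $D^2u>0$.

Both gradients are therefore open maps, so $Du(\Omega)\subset\Omega^*$ and $Dv(\Omega^*)\subset\Omega$. By the characterisation of the maximisers, they are mutually inverse. So $u$ solves (P). Once uniqueness is proved, this argument also gives the convergence statement.

### Uniqueness

Let $(u,\Theta)$ and $(v,\Theta')$ be two solutions for $(\Omega,\Omega^*)$, with $\Theta'\ge\Theta$. Both extend to Lipschitz functions on $\overline\Omega$. It suffices to show that every $x_0\in\Omega$ maximises $v-u$.

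Translate, and subtract the same linear function from $u$ and $v$, so that $x_0=0$ and $Dv(0)=0$. Then $0\in\Omega^*$. Choose $R$ with $|x|^2+|y|^2\le R^2$ on $\Omega\times\Omega^*$.

Suppose that the set $M\subset\overline\Omega$ of maximisers does not contain $0$. Put $2\delta=\min_Mv-v(0)>0$, and fix $0<a<\min\{1,\delta^2/(nR^4)\}$. For $\varepsilon>0$, let $(x,t)$ maximise
$$v(tx)-u(x)+\varepsilon\frac{(1-t)^{1-a}}{1-a}\qquad\text{on }\overline\Omega\times[0,1].$$

The last term has infinite slope at $t=1$, so $t<1$. We have $v(tx)\le v(x)$, with equality only if $t=1$ or $x=0$. Hence $t\to1$ and $\operatorname{dist}(x,M)\to0$ as $\varepsilon\to0$.

Put $y=tDv(tx)\in\Omega^*$ and $B=t^2D^2v(tx)$. For small $\varepsilon$,
$$x\cdot y\ge v(tx)-v(0)\ge\delta .$$
By maximality and the convexity of $v$, the point $x$ minimises $x'\mapsto u(x')-x'\cdot y$ on $\overline\Omega$. So $x=(Du)^{-1}(y)$ is an interior point.

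The first-order condition in $t$ is $x\cdot y=\varepsilon t(1-t)^{-a}$. Put $\xi=Bx+y\neq0$ and $m=at\,(x\cdot y)/(1-t)$. The second-order condition is
$$\begin{pmatrix}B-D^2u(x)&\xi\\ \xi^T&x\cdot Bx-m\end{pmatrix}\le0 .$$
Thus $m'=m-x\cdot Bx>0$ and $D^2u(x)\ge B+\xi\xi^T/m'$.

Since $F(B)$ is a continuous argument of $\det(I+iB)$, the formula for the determinant of a rank-one perturbation gives
$$F(B+\xi\xi^T/m')-F(B)=\arg\big(m'+\xi\cdot(B+iI)(I+B^2)^{-1}\xi\big)\in(0,\pi/2).$$
The number in brackets has imaginary part at least $\delta^2/R^2$, by Lemma 1. In an eigenbasis of $B$, with eigenvalues $b_i$, its real part is
$$m+\sum_i\frac{2b_i^2x_iy_i+b_iy_i^2-b_ix_i^2}{1+b_i^2}\le\frac{aR^2}{1-t}+2R^2 .$$
Also $F(B)\ge\Theta'+n\log t$. Therefore, as $\varepsilon\to0$,
$$\Theta-\Theta'\ge\Big(\frac{\delta^2}{aR^4}-n-o(1)\Big)(1-t)>0 .$$
This contradiction proves Theorem A. ∎

## 4. Proof of Theorem B

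By Legendre duality we may assume $\Theta<(k+1)\pi/2$. Normalise so that $0\in\Omega$ and $Du(0)=0$.

Let $\gamma_\Omega$ be the Minkowski gauge of $\Omega$. Away from $0$, the Hessian of $\gamma_\Omega^2$ has rank at least $k+1$. Let $h$ be a regularised maximum of $\gamma_\Omega^2-1$ and $\varepsilon|x|^2-\frac12$, with $\varepsilon$ small. Then $h$ is a smooth convex defining function of $\Omega$, and $D^2h$ has rank at least $k+1$ everywhere. Construct $h^*$ for $\Omega^*$ in the same way.

The functions $h_j=h+|x|^2/j$ and $h_j^*=h^*+|y|^2/j$ define uniformly convex domains. Their solutions $u_j$ are regular by [BW], and converge to $u$ by Theorem A. We estimate $u_j$ for large $j$ and drop the index $j$. All constants $c,C>0$ are independent of $j$.

On the graph put
$$\nu=Dh(x),\qquad\nu^*=Dh^*(y),\qquad\varphi=\nu\cdot\nu^*.$$
The function $h^*(Du)$ is negative in $\Omega$ and zero on $\partial\Omega$. So on $\partial\Omega$ we have $A\nu^*=\chi\nu$ with $\chi>0$, and $\chi\varphi=\nu^*\cdot A\nu^*>0$. Hence the derivative $\beta=\nu^*\cdot D$ points strictly outward. On $\partial\Omega$, convexity gives
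$$\begin{aligned}\beta h&=\varphi,\\ \beta\varphi&=D^2h(\nu^*,\nu^*)+\chi D^2h^*(\nu,\nu)\ge0,\\ \beta(x\cdot y)&=\nu^*\cdot y+\chi\,\nu\cdot x\ge-h^*(0)\ge c .\end{aligned}\tag{3}$$

**Step 1: the barrier.** At least $n-k$ of the angles $\theta_i$ are at most $\Theta/(k+1)$, which is bounded away from $\pi/2$. So $g^{-1}\ge c\,\Pi$ for an orthogonal projection $\Pi$ of rank $n-k$. The sum of the $n-k$ smallest eigenvalues of $D^2h$ has a positive lower bound. Hence $\Delta h\ge c$.

By (2), $h^*-Ch$ is superharmonic for large $C$, and it vanishes on $\partial\Omega$. Thus
$$|h^*|\le C|h|\ \text{ in }\Omega,\qquad\chi\le C\ \text{ on }\partial\Omega. \tag{4}$$

**Step 2: obliqueness.** Fix a small closed ball $B_0\subset\Omega$ centred at $0$. As in [B], choose $K$ so large that $\psi=\varphi-Kh$ is superharmonic, and also so that $\psi\ge1$ on $B_0$. Since $\psi>0$ on $\partial\Omega$, we have $\psi>0$ everywhere. By (3), $\beta\log\psi\ge-K$.

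The limit solution is strictly convex, so $x\cdot y\ge u(x)-u(0)\ge c$ outside $B_0$. By Lemma 1, for a large fixed $L$ the function $\omega=e^{-Lx\cdot y}$ satisfies
$$\Delta\omega=\omega\big(L^2|\nabla(x\cdot y)|^2-L\Delta(x\cdot y)\big)\ge0\quad\text{outside }B_0 .$$
By (3), $\beta\omega\le-c$ on $\partial\Omega$.

For a large fixed $\Lambda$, the function $\log\psi-\Lambda\omega$ is therefore superharmonic outside $B_0$ and has positive $\beta$-derivative on $\partial\Omega$. Its minimum over $\overline{\Omega\setminus B_0}$ must be attained on $\partial B_0$. This gives $\psi\ge e^{-\Lambda}$. Consequently, for all small $\delta$,
$$\varphi\ge c\quad\text{on }S_\delta=\{-\delta\le h\le0\}, \tag{5}$$
with $c$ independent of $\delta$.

**Step 3: a barrier symmetric in the two domains.** In an eigenbasis of $A$,
$$\varphi=\sum_i\nu_i\nu_i^*(\cos^2\theta_i+\sin^2\theta_i)\le|\nu^*||\nabla h|+|\nu||\nabla h^*| .$$
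Put $b=h^2+(h^*)^2$. By (2), (4) and (5), for all small $\delta$,
$$\Delta b\ge c,\qquad|\nabla b|\le C\delta\qquad\text{on }S_\delta, \tag{6}$$
again with constants independent of $\delta$.

Fix one such $\delta$. By Theorem A, $h^*\le-c$ on $\{h\le-\delta\}$. Choose first $C_1$ and then $C_2$ large. Then $h-C_1b-C_2h^*$ is superharmonic on $S_\delta$ and nonnegative on $\partial S_\delta$, hence nonnegative on $S_\delta$. Together with (4), this gives
$$c|h|\le|h^*|\le C|h|\ \text{ in }\Omega,\qquad c\le\chi\le C\ \text{ on }\partial\Omega. \tag{7}$$

**Step 4: second derivatives.** We use the decomposition of vectors from [U] and [BW]. On $S_\delta$ put
$$\tau(e)=e-\frac{e\cdot\nu}{\varphi}\nu^*,\qquad Q(e)=|\tau(e)|^2+(e\cdot\nu)^2 .$$
By (5), for unit vectors $e$ the function $\log Q(e)$ of $(x,y)$ has uniformly bounded $C^2$ norm there. We maximise
$$Z=\log\frac{u_{ee}}{Q(e)}-K_1h+K_2b$$
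over $S_\delta$ and unit vectors $e$. The constants are chosen in the order $K_1,K_2,\delta$.

*Suppose the maximum is at $x_0\in\partial\Omega$.* There $\tau=\tau(e)$ is tangent to $\partial\Omega$, so $\tau\cdot A\nu^*=0$ and
$$u_{ee}=u_{\tau\tau}+\frac\chi\varphi(e\cdot\nu)^2 .$$
Hence either $u_{ee}/Q(e)\le\chi/\varphi\le C$, or the maximum is also attained by a tangent vector $e$.

In the second case, note that $h^*(Du)-\chi(x_0)h$ vanishes on $\partial\Omega$ and has zero gradient at $x_0$. Its second derivative in the direction $e$ therefore vanishes at $x_0$. This gives
$$\beta u_{ee}=\chi D^2h(e,e)-D^2h^*(Ae,Ae)\le C .$$
Since $\chi\le C$, we have $|\beta\log Q(e)|\le C_3$. Also $\beta b=0$. Thus
$$0\le\beta Z\le C/u_{ee}+C_3-K_1\varphi .$$
Choose $K_1$ so that $K_1\varphi\ge C_3+1$. Then $u_{ee}\le C$.

*Suppose the maximum is in the interior of $S_\delta$.* Then $\nabla Z=0$ gives $|\nabla\log u_{ee}|\le C(1+K_1+K_2\delta)$. By (1), (2) and (6),
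$$0\ge\Delta Z\ge cK_2-C(1+K_1+K_2\delta)^2 .$$
This is impossible if $K_2$ is large and $\delta\le1/K_2$.

On $\{h\le-\delta\}$ the Hessian is bounded by the interior estimate. So $Z$ is bounded above in all cases, and $D^2u\le CI$ on $\overline\Omega$.

This step used only (5), (6), (7) and convexity, which are symmetric in the two domains. It therefore applies to $u^*$ and gives $D^2u\ge cI$.

**Step 5: conclusion.** The equation is now uniformly elliptic and concave, and the boundary condition $h^*(Du)=0$ is uniformly oblique. As at the end of [BW, §2], the estimate of Lieberman and Trudinger [LT, Theorem 1.1] gives a $C^{2,\gamma}$ bound up to the boundary. Schauder theory then bounds all derivatives. These bounds depend only on the constants above and on the smoothness of the boundaries, which is uniform in $j$. Letting $j\to\infty$ proves Theorem B. ∎

## 5. Proof of Theorem C

We construct a special Lagrangian submanifold shaped like a thin horn. Its tangent planes degenerate at the tip in such a way that both projections open the tip into a smooth convex boundary. Cauchy–Kovalevskaya solutions and unitary rotations have been used to construct interior singularities of this equation; see [NV], [WY] and [MS].

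Put $\alpha=(\Theta-\pi/2)/(n-2)\in(0,\pi/2)$. We use parameters $(p,q,z)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$. Given a solution $w$ of $F(D^2w)=0$, put $X=-w_q$, $Y=w_p$, and
$$\begin{aligned}x&=(p,\,X,\,x'),&\quad x'&=z\cos\alpha-w_z\sin\alpha,\\ y&=(Y,\,q,\,y'),&\quad y'&=z\sin\alpha+w_z\cos\alpha .\end{aligned}\tag{8}$$
This parametrises the image of the graph of $Dw$ under the unitary map $\operatorname{diag}(1,i,e^{i\alpha},\dots,e^{i\alpha})$. The image is Lagrangian and has constant Lagrangian angle.

### 5.1 The horn

Let $a>0$ be small, and put $\mu=10a$ and $s=p+q$. For $s>0$ define
$$\Phi_0=\frac{|z|^2}{s^{2+2\mu}}-\frac{(s+p)(s+q)}{s^2},\qquad H=\{\Phi_0\le0\},\qquad\Sigma=\{\Phi_0=0\}.$$
On $H$ we have $-s\le p,q\le2s$ and $|z|\le\frac32s^{1+\mu}$.

For functions of $(p,q,z)$, the symbols $D$ and $D^2$ denote ordinary derivatives. We measure them in the norm
$$\|\cdot\|^2=\frac{dp^2+dq^2}{s^2}+\frac{|dz|^2}{s^{2+2\mu}} .$$
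In inequalities between quadratic forms, a scalar $t$ stands for $t\|\cdot\|^2$. Both $\Phi_0$ and this norm are invariant under the dilations $(p,q,z)\mapsto(tp,tq,t^{1+\mu}z)$. Direct differentiation gives
$$s\,\partial_p\Phi_0\le-3,\qquad s\,\partial_q\Phi_0\le-3\qquad\text{on }\Sigma. \tag{9}$$

Put $N_1=q$ and $N_2=s/4$. To each point we attach a nonempty index set $I\subset\{1,2\}$ by
$$1\in I\iff q\ge s/5,\qquad 2\in I\iff q\le s/3 .$$
For small $a$ there are $K,c>0$ such that
$$D^2\Phi_0+K(dN_i/s)^2\ge c\quad\text{on }T\Sigma,\ \text{ for each }i\in I. \tag{10}$$

To see this, first take $\mu=0$. Then $\Sigma$ is half of the null cone of a Lorentzian quadratic form. So $D^2\Phi_0$ is nonnegative on $T\Sigma$, and its kernel is the radial line. On that line $dN_i\ne0$. This gives (10) for $\mu=0$. By compactness it persists on $\Sigma\cap\{s=1\}$ for small $\mu$, and by dilation invariance it then holds on all of $\Sigma$.

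Fix such an $a$, and put $\lambda=s^{-a}$. All estimates below are for small $s$, and $\asymp$ means comparable up to constant factors. The symbol $O(s^\infty)$ means $O(s^m)$ for every $m$. A function is *flat* if it and all its derivatives are $O(s^\infty)$.

### 5.2 The solution

Let $f(t)=\exp(-t^{-a})$ for $t>0$, and put
$$X_1=f'(q),\qquad X_2=\tfrac14(p-q)f'(s/4)-f(s/4).$$
For $i\in I$ we have $X_i>0$ and
$$\log X_i=-N_i^{-a}+e_i,\qquad\|De_i\|+\|D^2e_i\|\le C. \tag{11}$$
For $i=2$ this uses $p-q\ge s/3$. Near a given point, write $X_I=\sum_{i\in I}X_i$, where $I$ is the index set of that point.

**Lemma 2.** *For small $s_0$ there is a flat, real analytic solution $w$ of $F(D^2w)=0$ on*
$$U=\{0<s<s_0,\ |p|,|q|<3s,\ |z|<2s^{1+\mu}\}$$
*which is even in $z$, satisfies $w(q,p,z)=-w(p,q,z)$, and obeys*
$$\|D^j(X-X_I)\|\le Cs^{8a}X_I\qquad(j=0,1,2). \tag{12}$$

*Proof.* The function $\sigma(t,s)=s^{1+2a}\log(1+e^{t/s^{1+2a}})$ is an analytic substitute for $\max(t,0)$. We prescribe the Cauchy data $w=W$ and $w_{z_1}=0$ on $\{z_1=0\}$, where
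$$W(p,q)=f(\sigma(p,s))-f(\sigma(q,s))+(q-p)f(s/4).$$
The solution will not depend on the other $z_i$.

*Estimates for the data.* Fix a real point $(\bar p,\bar q)$ with $(\bar p,\bar q,0)\in U$. Let $\bar s$ and $\bar X$ be the values of $s$ and $X_I$ there. Then $\bar X\ge f(\bar s/4)$, and $\bar X\ge f(\bar q)$ if $1\in I$. We work on the complex bidisc of radius $\rho=\bar s^{1+3a}$ about this point.

On the bidisc, $q/s^{1+2a}$ varies by $O(\bar s^a)$. The function $\log(1+e^\zeta)$ has bounded logarithmic derivative on $|\operatorname{Im}\zeta|\le1$. So $\sigma(q,s)$ is holomorphic and equals $1+o(1)$ times its value at the centre. That value is $\max(\bar q,0)+o(\bar s)$. There are two cases.

- If $\bar q<\bar s/5$, then $|f(\sigma(q,s))|\le\exp(-(5^a-o(1))\bar s^{-a})$.
- If $\bar q\ge\bar s/5$, then $\sigma(q,s)-q$, and hence $f(\sigma(q,s))-f(q)$, is $O(\exp(-\bar s^{-2a}/6))$.

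Both bounds are $O(\bar s^\infty)f(\bar s/4)$. The same holds with $p$ in place of $q$, so the first term of $W$ is independent of $q$ up to such an error. If $\bar q>\bar s/3$, the third term of $W$ is $O(\bar s^\infty)f(\bar q)$. Finally, for $i\in I$ the function $X_i$ varies by a bounded factor on the bidisc.

Cauchy's estimates now give, on the bidisc of radius $\rho/2$,
$$W=O(\bar s^\infty),\qquad-W_q=X_I+O(\bar s^\infty)\bar X,\qquad|W_q|\le C\bar X. \tag{13}$$

*The Cauchy problem.* For functions of $(p,q,z_1)$ with small Hessian, the equation is $\operatorname{tr}D^2w=\det D^2w$ in these three variables. It expresses $w_{z_1z_1}$ as an analytic function of the other second derivatives.

The Cauchy–Kovalevskaya theorem gives an absolute constant $\kappa>0$ with the following property. If the datum is holomorphic and bounded by $\kappa\rho^2$ on the bidisc of radius $\rho/2$, then the solution exists on the tridisc of radius $\kappa\rho$, is bounded by $\rho^2$, and depends holomorphically on the datum. Indeed, after scaling to $\rho=1$, a single majorant works for all such data.

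Apply this to the data $tW$, $t\in\mathbb C$, and use the Schwarz lemma in $t$. This gives $|w|\le C\sup|W|$, so $w$ is flat. By uniqueness, the local solutions are real at real points, patch together, and have the stated symmetries. They cover $U$ because $s^{1+\mu}=o(s^{1+3a})$.

Next use the data
$$W(p,\bar q)+t\big(W(p,q)-W(p,\bar q)\big).$$
By (13), these are admissible for $|t|\le c\rho/\bar X$. On the tridisc of radius $\kappa\rho/2$, the $q$-derivative of the solution is bounded by $C\rho$, and it vanishes for $t=0$. The Schwarz lemma at $t=1$ gives $|w_q|\le C\bar X$.

Since $w$ is even in $z_1$, it follows that $X+W_q$ equals $z_1^2$ times a holomorphic function bounded by $C\bar X/\rho^2$. At points of $U$ over $(\bar p,\bar q)$ we have $z_1^2/\rho^2\le C\bar s^{14a}$. By Cauchy's estimates, each derivative in the norm $\|\cdot\|$ costs at most a factor $C\bar s/\rho=C\bar s^{-3a}$. Together with (13), this proves (12). ∎

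By symmetry, $Y(p,q,z)=X(q,p,z)$. So every statement below about $X$ or $x$ has a counterpart for $Y$ or $y$, with $p$ and $q$ interchanged.

**Lemma 3.** *We have $X>0$, $sX_q\asymp\lambda X$ and $\|DX\|\le C\lambda X$. The quadratic form $\Gamma=D^2X/(sX_q)$ satisfies $\|\Gamma\|\le C\lambda$, and at each point*
$$\Gamma\ge c\lambda(dN_i/s)^2-C/\lambda\quad\text{for some }i\in I. \tag{14}$$
*Where $q>s/3$, it also satisfies*
$$\Gamma\le C\lambda(dq/s)^2+Cs^{8a}. \tag{15}$$

*Proof.* By (11), $D\log X_i=aN_i^{-1-a}dN_i+O(1)$, where $N_i\asymp s$ and $\partial_qN_i>0$. Hence $s\,\partial_qX_i\asymp\lambda X_i$ and $\|D^jX_i\|\le C\lambda^jX_i$ for $j=1,2$. Moreover
$$\frac{D^2X_i}{X_i}=(D\log X_i)^2+D^2\log X_i\ge c\lambda^2(dN_i/s)^2-C .$$
Sum over $I$ and use (12). This gives the first assertions, and (14) holds for the index with the largest $X_i$. Where $q>s/3$ we have $X_I=f'(q)$, which gives (15). ∎

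**Lemma 4.** *For small $s$, the quadratic form $dx\cdot dy$ is positive definite. For small $s_1$, both $x$ and $y$ are injective on $H\cap\{s\le s_1\}$.*

*Proof.* Since $X_p=-Y_q$, formula (8) gives
$$\begin{aligned}dx\cdot dy={}&Y_p\,dp^2+X_q\,dq^2+\sin\alpha\cos\alpha\,|dz|^2\\ &+(Y_z\,dp+X_z\,dq)\cdot dz+O\big(|dz||dw_z|+|dw_z|^2\big),\end{aligned}$$
where $dw_z=Y_z\,dp-X_z\,dq+w_{zz}\,dz$. By Lemma 3 and flatness, $|X_z|^2=o(X_q)$, $|Y_z|^2=o(Y_p)$ and $w_{zz}=o(1)$. So the first line is positive definite and absorbs the second. In particular, $x$ and $y$ are local diffeomorphisms.

Suppose $x(P)=x(P')$ with $q(P)\le q(P')$. Follow the curve from $P$ along which $p$ and $x'$ are constant and $q$ increases. Along it $dz/dq=O(s^\infty)$. So the curve stays in $H$ by (9), and $X$ strictly increases along it by Lemma 3.

For fixed $(p,q)$, the map $z\mapsto x'$ is injective on the ball $|z|<2s^{1+\mu}$, because $w_{zz}$ is small. Hence the curve reaches $P'$ when $q=q(P')$. Since $X(P)=X(P')$, we conclude that $P=P'$. ∎

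### 5.3 Convexity in both projections

For a function $\Phi(p,q,z)$, let $D_x^2\Phi$ be its Hessian in the coordinates $x$, regarded as a quadratic form on the parameter space. If $\|D\Phi\|\le C$, then
$$D_x^2\Phi=D^2\Phi-s\Phi_q\,\Gamma+O(s^\infty). \tag{16}$$

To prove this, note that by Lemma 3 the coframe
$$dp/s,\qquad dX/(sX_q),\qquad dx'/s^{1+\mu}$$
and its dual frame are uniformly bounded. So $d\Phi$ has bounded coefficients in this coframe. Evaluating on $s\partial_q$ shows that the second coefficient is $s\Phi_q+O(s^\infty)$. Now (16) follows from the chain rule $D^2\Phi=D_x^2\Phi+\sum_l\Phi_{x_l}D^2x_l$, because $D^2p=0$ and $D^2x'=O(s^\infty)$.

Call $\Phi$ *biconvex* at a point if both $D_x^2\Phi$ and $D_y^2\Phi$ are positive definite on $\ker d\Phi$.

**The side of the horn.** By (9), (14) and (16), at each point of $\Sigma$ there is an $i\in I$ with
$$D_x^2\Phi_0\ge D^2\Phi_0+c\lambda(dN_i/s)^2-C/\lambda .$$
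Since $\lambda\to\infty$, inequality (10) and symmetry show that $\Phi_0$ is biconvex on $\Sigma$ for small $s$.

**Two caps.** For small $r>0$, put $\eta=r^{2a}$ and
$$\Phi_1=\frac qr-1+\eta\Big(e^{-p/r}+\frac{|z|^2}{r^{2+2\mu}}\Big),\qquad\Phi_2(p,q,z)=\Phi_1(q,p,z).$$
Let $\mathcal K=H\cap\{\Phi_1\le0,\ \Phi_2\le0\}$. On $\mathcal K$ we have $-r/2\le p,q\le r$ and $|z|\le Cr^{1+\mu}$.

At a point of $\mathcal K\cap\{\Phi_1=0\}$ we therefore have $q=r(1-O(\eta))$, $s\asymp r$ and $q>s/3$. On $\ker d\Phi_1$ we have $(dq/s)^2\le C\eta^2$, and hence $D^2\Phi_1\ge c\eta$. By (15) and (16),
$$D_x^2\Phi_1\ge c\eta-C(\lambda\eta^2+r^{8a})\ge cr^{2a}-Cr^{3a}>0\quad\text{on }\ker d\Phi_1 .$$
Also $-C\eta\le s\,\partial_p\Phi_1<0$. The counterparts of (14) and (16) for $y$ give
$$D_y^2\Phi_1\ge c\eta-C\eta/\lambda-O(r^\infty)>0\quad\text{on }\ker d\Phi_1 .$$
The function $\Phi_2$ is handled by symmetry. Fix $r$ so small that all the preceding estimates hold on $\mathcal K$. Then each $\Phi_i$ is biconvex on $\mathcal K\cap\{\Phi_i=0\}$.

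**Rounding the corners.** Put $\Psi_i=e^{\Lambda\Phi_i}-1$. For large $\Lambda$, both $D_x^2\Psi_i$ and $D_y^2\Psi_i$ are positive definite near the compact set
$$\mathcal K_i=\mathcal K\cap\{\Phi_i=0,\ s\ge r/10\}.$$
The vector field
$$T=-\big(p\,\partial_p+q\,\partial_q+(1+\mu)z\cdot\partial_z\big)+\frac s{10}(\partial_p+\partial_q)$$
satisfies $T\Phi_i<0$ on $\mathcal K_i$. For $i=0$ this follows from (9) and dilation invariance. For $i=1$ we have $T\Phi_1=-1+s/(10r)+O(\eta)$, and similarly for $i=2$.

Let $\Psi$ be a regularised maximum of $\Psi_0,\Psi_1,\Psi_2$ with a small parameter. Then $\{\Psi\le0\}\subset\mathcal K$.

Where $s\le r/10$ we have $\Phi_1,\Phi_2\le-\frac12$ on $H$, so there $\{\Psi<0\}=\{\Phi_0<0\}$. At a zero of $\Psi$ with $s\ge r/10$, an index $i$ contributes only if the point is close to $\mathcal K_i$. At such a point, therefore, $T\Psi<0$, $D_x^2\Psi>0$ and $D_y^2\Psi>0$.

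Let $G$ be the component of $\{\Psi<0\}$ containing $\{\Phi_0<0,\ s<r/10\}$. Its closure is a compact subset of $\mathcal K\cup\{0\}$. Away from $0$, its boundary is smooth and has a biconvex defining function.

### 5.4 The domains

Set $\Omega=x(G)$ and $\Omega^*=y(G)$, and put $x(0)=y(0)=0$. By Lemma 4 and the positivity of $X$ and $Y$, the maps $x$ and $y$ are homeomorphisms of $\overline G$ onto $\overline\Omega$ and $\overline{\Omega^*}$. They are diffeomorphisms away from $0$. By §5.3, both boundaries are smooth and have positive principal curvatures away from $0$.

**Smoothness at the origin.** The hypersurface $\Sigma$ is a graph $q=\hat q(p,z)$ over $\mathbb R^{n-1}\setminus\{0\}$. The function $\hat q$ is smooth by (9), and it is homogeneous under the dilations. So on $\Sigma$ we have $s\asymp|p|+|z|^{1/(1+\mu)}$, and each derivative of $\hat q$ is bounded by a power of $1/s$.

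Consequently a flat function restricts on $\Sigma$ to a function of $(p,z)$ that extends smoothly across $0$ and vanishes there to infinite order. Near $0$, the boundary $\partial\Omega$ is thus parametrised by the smooth embedding
$$(p,z)\mapsto(p,\,0,\,z\cos\alpha)+\text{terms vanishing to infinite order}.$$
So $\partial\Omega$ is smooth at $0$ with tangent plane $\{x_2=0\}$, and $\Omega\subset\{x_2>0\}$. Likewise $\partial\Omega^*$ is smooth at $0$ with tangent plane $\{y_1=0\}$. The two normals are orthogonal.

Each domain is connected and has smooth boundary with nonnegative second fundamental form. Hence each is convex.

**The equation.** The diffeomorphism $y\circ x^{-1}:\Omega\to\Omega^*$ has Lagrangian graph, so it equals $Du$ for some $u$. By Lemma 4, $D^2u>0$. The Lagrangian angle is constant, so $F(D^2u)$ is constant.

As $s\to0$ we have $D^2w\to0$. The tangent planes of the graph therefore converge to $\mathbb R\times i\mathbb R\times e^{i\alpha}\mathbb R^{n-2}$. The angles $\theta_i\in(0,\pi/2)$ then converge to $0,\pi/2,\alpha,\dots,\alpha$. Hence
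$$F(D^2u)=\frac\pi2+(n-2)\alpha=\Theta .$$
So $u$ solves (P), and by Theorem A it is the only solution up to a constant.

**Failure of Hölder continuity.** For small $q>0$, the point $(0,q,0)$ lies in $G$. There $y_2=q$, and $x=(0,X,0)$ with $X=(1+o(1))f'(q)$ by (12). Since $|\log f'(q)|\sim q^{-a}$, along this segment we have
$$|Du(x)-Du(0)|\ge c\,\big|\log|x|\big|^{-1/a}.$$
Therefore $u\notin C^{1,\gamma}(\overline\Omega)$ for every $\gamma>0$. This proves Theorem C. ∎
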